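# Limit-set stabilizers in amalgams: a short proof of Kapovich's exotic limit set theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** I. Kapovich constructed a finitely presented, one-ended, non-quasiconvex subgroup $H$ of a hyperbolic group that is the full stabilizer of its limit set. We give a short proof of a more general statement. The ambient group is an amalgam whose edge group lies in $H$ and separates the Cayley graph. The subgroup $H$ extends into both sides, while every other coset of $H$ is confined to one side. The only estimate needed to identify the stabilizer is the triangle inequality.

## 1. The theorem and previous work

For a subset $X$ of a word hyperbolic group $M$, let $\Lambda X\subseteq\partial M$ be the set of limits of sequences in $X$. A subgroup $Q$ is *quasiconvex* if all geodesics with endpoints in $Q$ lie in a fixed neighbourhood of $Q$. The *virtual normalizer* $VN_M(H)$ consists of those $g$ for which $H\cap gHg^{-1}$ has finite index in both $H$ and $gHg^{-1}$.

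Let $F_0$ be the fundamental group of a closed hyperbolic surface, and let $G_0=F_0\rtimes\langle t\rangle$ be the mapping torus group of a pseudo-Anosov homeomorphism. Let $x_0\in F_0$ be a nontrivial element that is not a proper power. Take a second copy $(G_1,F_1,x_1)$ of $(G_0,F_0,x_0)$, and put

$$M=G_0\ast_{x_0=x_1}G_1,\qquad C=\langle x_0\rangle,\qquad H=\langle F_0,F_1\rangle. \tag{1}$$

**Theorem 1** (Kapovich [K1]). *The group $M$ in (1) is torsion-free and hyperbolic, and $H$ is finitely presented and one-ended, hence freely indecomposable. Moreover:*

- *(a) $\operatorname{Stab}_M(\Lambda H)=H$.*
- *(b) $VN_M(H)=H$.*
- *(c) No quasiconvex subgroup of $M$ has limit set $\Lambda H$. In particular, $H$ is not quasiconvex.*

This combines Proposition 1, Theorem 2 and Corollary 3 of the arXiv version of [K1]. The main theorem is (a). The example disproved Swarup's conjecture that a finitely presented, freely indecomposable subgroup of a torsion-free hyperbolic group is quasiconvex exactly when it has finite index in its virtual normalizer.

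**The previous proof.** The only proof I know in the literature is Kapovich's. For (a), it uses induction on syllable length, a periodically geodesic element, and the automatic structure on a cyclic amalgam constructed in [BGSS]. It then estimates cancellation between quasigeodesic normal forms. For (c), it uses quasiconvexity of the vertex groups of cyclic amalgams, non-quasiconvexity of infinite normal subgroups of infinite index, and the Kapovich–Short theorem [KS] on stabilizers of limit sets of quasiconvex subgroups.

**What is new.** The proof below uses none of these tools. It establishes the following generalization of (a).

**Theorem 2.** *Let $M=G_0\ast_C G_1$ be any amalgam that is a hyperbolic group. Let $C\le F_i\le G_i$ be subgroups with $\Lambda F_i\ne\Lambda C$ for $i=0,1$, and let $H=\langle F_0,F_1\rangle$. Then $\Lambda H\not\subseteq g\Lambda H$ for every $g\in M\setminus H$. In particular, $\operatorname{Stab}_M(\Lambda H)=H$.*

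Here $C$, $F_i$ and $G_i$ need not be quasiconvex, or even finitely generated. Section 2 proves Theorem 2. Section 3 derives the general forms of (b) and (c), and Section 4 checks the hypotheses for the groups (1). Section 5, which is not needed for Theorem 1, gives an explicit small cancellation example in which $H$ is a closed surface group.

Two ingredients are borrowed. The fact that an edge group separates is basic Bass–Serre theory, and it underlies the known descriptions of the boundary of a group that splits over quasiconvex subgroups; see [Bo, §1] and [CM, §2.1]. The idea of testing a supposed stabilizing element on a limit point of $F_i$ outside $\Lambda C$ is already in [K1]. The simplification comes from applying separation to an entire coset $gH$ at once.

**Standard facts.** Fix a word metric $d$ on a hyperbolic group. Write $|a|=d(1,a)$ and $(a\mid b)=\frac12\bigl(|a|+|b|-d(a,b)\bigr)$. Limit sets and quasiconvexity of subgroups do not depend on the finite generating set. We use the following textbook facts; see [BH, III.H.3] and [GH, Chapters 7–8].

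- **(B1)** If $a_n\to\xi\in\partial M$, then $b_n\to\xi$ if and only if $(a_n\mid b_n)\to\infty$.
- **(B2)** We have $\Lambda(gX)=g\Lambda X$, and sets at finite Hausdorff distance have equal limit sets. In particular, $\Lambda(gXg^{-1})=g\Lambda X$.
- **(B3)** An infinite subgroup has exactly two limit points if it is virtually cyclic, and infinitely many otherwise.
- **(B4)** Any two distinct points of $\partial M$ are the endpoints of a bi-infinite geodesic.

## 2. Proof of Theorem 2

Choose the finite generating set of $M$ inside $G_0\cup G_1$. Call a finite sequence in $M$ a *chain* if each term is obtained from the previous one by right multiplication by an element of $G_0\cup G_1$. The vertices of a geodesic form a chain.

Every $m\in M\setminus C$ is an alternating product $u_1\cdots u_k$ of elements of $G_0\setminus C$ and $G_1\setminus C$. By the normal form theorem [LS, IV.2], the index $i$ with $u_1\in G_i$ depends only on $m$. Call it the *side* of $m$. Right multiplication by an element of $G_0\cup G_1$ appends a syllable or modifies the last one. If the modified syllable lies in $C$, it is absorbed into the preceding syllable, when there is one. So the side is unchanged unless the whole product lies in $C$. Hence

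$$\textit{a chain that avoids } C \textit{ stays on one side.} \tag{2}$$

Let $g\notin H$. The coset $gH$ avoids $C$, because $C\le H$. Any two of its elements are joined by a chain within $gH$, because $F_0\cup F_1$ generates $H$. By (2), all of $gH$ lies on one side. By symmetry, assume this is side $1$.

Choose $\xi\in\Lambda F_0\setminus\Lambda C$. Then $\xi\in\Lambda H$, and we claim that $\xi\notin g\Lambda H$. Otherwise there are sequences $a_n\in F_0$ and $b_n\in gH$ that both converge to $\xi$. Each $a_n$ lies in $C$ or on side $0$. By (2), a geodesic from $a_n$ to $b_n$ therefore has a vertex $c_n\in C$. Since $d(a_n,b_n)=d(a_n,c_n)+d(c_n,b_n)$, we have

$$(a_n\mid c_n)-(a_n\mid b_n)=\tfrac12\bigl(|c_n|+d(c_n,b_n)-|b_n|\bigr)\ge 0. \tag{3}$$

By (B1), $c_n\to\xi$. This contradicts $\xi\notin\Lambda C$.

Thus $\Lambda H\not\subseteq g\Lambda H$ for $g\notin H$. Elements of $H$ preserve $\Lambda H$ by (B2), so the stabilizer is $H$. ∎

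## 3. The virtual normalizer and the exotic limit set

**Corollary 3.** *In the setting of Theorem 2, $VN_M(H)=H$. Suppose also that there are an element $t\in M$ and a homomorphism $\chi\colon M\to\mathbb Z$ with*

$$tF_0t^{-1}\le F_0,\qquad \chi(H)=0,\qquad \chi(t)=1. \tag{4}$$

*Then no quasiconvex subgroup of $M$ has limit set $\Lambda H$.*

*Proof.* If $g\in VN_M(H)$, then $H$ and $gHg^{-1}$ are both at finite Hausdorff distance from their intersection. By (B2), $g\Lambda H=\Lambda H$, so $g\in H$. The inclusion $H\le VN_M(H)$ is trivial.

Now assume (4), and suppose that $Q$ is quasiconvex with $\Lambda Q=\Lambda H$. Since $Q$ preserves its own limit set, Theorem 2 gives $Q\le H\le\ker\chi$.

All bi-infinite geodesics with endpoints in $\Lambda Q$ lie in a fixed neighbourhood of $Q$. We recall the standard reason. Given such a geodesic $\gamma$, choose $q_n^\pm\in Q$ converging to $\gamma(\pm\infty)$. By (B1) and the inequality in (3), the segments $[\gamma(\pm n),q_n^\pm]$ eventually miss any given ball. Geodesic quadrilaterals are $2\delta$-slim when triangles are $\delta$-slim. So each point of $\gamma$ is within $2\delta$ of $[q_n^-,q_n^+]$ for large $n$, and quasiconvexity applies.

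The homomorphism $\chi$ is Lipschitz and vanishes on $Q$. It is therefore uniformly bounded on the vertices of all these geodesics.

Since $\Lambda F_0$ is nonempty, $F_0$ is infinite. By (B3) and (B4), there is a bi-infinite geodesic $\ell$ with endpoints in $\Lambda F_0$. For every $n\ge0$, the endpoints of $t^n\ell$ lie in

$$t^n\Lambda F_0=\Lambda(t^nF_0t^{-n})\subseteq\Lambda F_0\subseteq\Lambda Q.$$

But for a vertex $p$ of $\ell$, the values $\chi(t^np)=n+\chi(p)$ are unbounded. This is a contradiction. ∎

## 4. Proof of Theorem 1

Let the groups be as in (1).

**Hyperbolicity.** As in [K1], this follows from two published theorems, which are used for nothing else.

- The mapping torus of a pseudo-Anosov homeomorphism of a closed hyperbolic surface has a word hyperbolic fundamental group (Thurston; see [O]).
- An amalgam of two torsion-free hyperbolic groups over a subgroup that is maximal cyclic in both is hyperbolic ([BF], [KM]).

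The groups $F_i$ and $G_i/F_i\cong\mathbb Z$ are torsion-free. Hence $G_i$ is torsion-free, and every root of $x_i$ in $G_i$ lies in $F_i$. So $C$ is maximal cyclic in each $G_i$, and $M$ is hyperbolic. As an amalgam of torsion-free groups, $M$ is torsion-free.

**Parts (a), (b) and (c).** The group $C$ is infinite cyclic, and the surface groups $F_i$ are not virtually cyclic. Thus $\Lambda F_i\ne\Lambda C$ by (B3). The two quotient maps $G_i\to G_i/F_i\cong\mathbb Z$ vanish on $C$, so they combine to give a homomorphism $\chi$ satisfying (4). Theorem 2 and Corollary 3 now give (a), (b) and (c).

**The structure of $H$.** An alternating product of elements of $F_0\setminus C$ and $F_1\setminus C$ is reduced in $M$. Hence $H\cong F_0\ast_C F_1$, which is finitely presented.

An amalgam of one-ended groups over an infinite subgroup is one-ended, by the following standard argument. Take the Cayley graph of $H$ for the union of finite generating sets of $F_0$ and $F_1$, and delete a finite set $K$. Since $F_i$ is one-ended, all but finitely many elements of each coset $hF_i$ lie in a single component. This component is the same for $hF_0$ and $hF_1$, which share the infinite set $hC$. Since $F_0$ and $F_1$ generate $H$, it is the same component $D$ for all these cosets. Only finitely many cosets $hF_0$ meet $K$, and the others lie entirely in $D$. So $H\setminus D$ is finite, and $H$ is one-ended.

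A nontrivial free product has more than one end, so $H$ is freely indecomposable. ∎

## 5. An explicit example

If one only wants the existence of a subgroup with these properties, Theorem 2 also makes Thurston's theorem and the combination theorem unnecessary. The following example uses Rips's words [R]. It is an HNN extension along an endomorphism of a rank-two free subgroup, a device Kapovich used in [K2] to construct non-quasiconvex embeddings.

Write $[a,b]=aba^{-1}b^{-1}$, and set

$$U=ab\,ab^2\cdots ab^{100},\qquad V=ab^{101}ab^{102}\cdots ab^{200},\qquad w=[a_2,b_2][a_3,b_3][a_4,b_4].$$

**Proposition 4.** *The group*

$$M=\bigl\langle\, a,b,a_2,b_2,a_3,b_3,a_4,b_4,t\ \bigm|\ [a,b]w=1,\ \ tat^{-1}=U,\ \ tbt^{-1}=V\,\bigr\rangle$$

*is torsion-free and hyperbolic. The eight generators other than $t$ generate a closed surface group $H$ of genus four that satisfies (a), (b) and (c) of Theorem 1.*

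*Proof.* A finite $C'(1/6)$ presentation defines a hyperbolic group ([LS, V.4], [BH, III.Γ.2.6]). We check this condition for the cyclic words

$$R_0=[a,b]w,\qquad R_1=Uta^{-1}t^{-1},\qquad R_2=Vtb^{-1}t^{-1},$$

whose lengths are $16$, $5154$ and $15154$.

The two-letter subwords of $R_0$ and $R_0^{-1}$ are all distinct. Every three-letter subword of $R_0$ has exponents of both signs, whereas a subword of $R_1^{\pm1}$ or $R_2^{\pm1}$ without $t^{\pm1}$ has exponents of one sign. So a piece of $R_0$ has length at most $2<16/6$.

Each word $ab^ka$ with $k\ge1$ occurs at most once in total among the cyclic words $R_j^{\pm1}$. A piece of $R_1$ or $R_2$ therefore contains at most two occurrences of $a$ with exponent $+1$. Consecutive such occurrences are separated by at most $204$ letters. So the piece has length at most $3\cdot204+2=614<5154/6$. Thus $M$ is hyperbolic.

Let $F_0$ be the free group on $a,b$. The words $U$ and $V$ do not commute, so they freely generate a subgroup of $F_0$. Hence

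$$G_0=\langle F_0,t\mid tat^{-1}=U,\ tbt^{-1}=V\rangle$$

is an HNN extension of $F_0$. Let $G_1=F_1$ be the free group on $a_2,b_2,a_3,b_3,a_4,b_4$. Then $M=G_0\ast_C G_1$, where $C$ is generated by $[a,b]=w^{-1}$. It follows that $M$ is torsion-free and that $H=F_0\ast_C F_1$ is the surface group of genus four.

By (B3), $\Lambda F_i\ne\Lambda C$ for $i=0,1$. The exponent sum in $t$ is a homomorphism satisfying (4). Theorem 2 and Corollary 3 complete the proof. ∎
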